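\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vb}{\overline{V}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Pow}{Pow}

\title{Finite-sample FDP control in multivariate linear models using permutations}
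\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article we give finite-sample post hoc bounds on the False Discovery Proportion (FDP) over multiple contrasts in a multivariate linear model with an intercept. \citet{DTN} obtained such bounds from the bootstrap, in the limit of infinitely many subjects and resamples, for a fixed number of hypotheses and noise with four moments. We keep their test statistics and templates, and calibrate by permuting the residuals with an explicit correction. This controls the joint error rate at level $\alpha$ for any number of hypotheses, any number of permutations and any exchangeable noise. With $n$ subjects, $p=o(n)$ covariates and a fixed set of hypotheses, our bounds coincide with the bootstrap bounds with probability tending to one. We also give an exact variant, with an efficiency guarantee for every design. Finally we determine the worst-case cost of finite-sample validity when $p/n\to\kappa_0$. The squared effect size needed for detection among many points grows by exactly $1/(1-\kappa_0)$ if $\kappa_0<\alpha$, and no effect size suffices if $\kappa_0>\alpha$.
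\end{abstract}

\section{Introduction}

Brain imaging and gene expression studies are usually analysed by fitting the same linear model at a very large number of voxels or genes. The resulting tests are dependent, they often concern several contrasts, and they outnumber the subjects by orders of magnitude. Post hoc inference \citep{GW,GS} suits such studies because it bounds the false discovery proportion (FDP) in all sets of hypotheses at once, including sets chosen after seeing the data. \citet{BNR} derive these bounds from control of the joint error rate (JER). In one- and two-sample designs, randomization controls the JER in finite samples and adapts to the dependence \citep{HSG,BNR}.

With nuisance covariates or several contrasts the responses are no longer exchangeable. \citet{DTN} therefore calibrate with the residual bootstrap. Their main result, Theorem 4.1, gives JER control as the number of resamples and then the number of subjects $n$ tend to infinity. The numbers of hypotheses $m$ and of covariates $p$ stay fixed, and the noise has four moments. The result thus gives no guarantee at, say, $n=135$ and $m=12{,}531$, the dimensions of their transcriptomic example. The sign-flipping method of \citet{DS} is also asymptotic in general. High-dimensional Gaussian approximations for the maximum \citep{CCKK} or for one order statistic \citep{Ding} let $m$ grow, but they restrict its growth and need tail conditions.

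For a single hypothesis, finite-sample tests under exchangeable noise are known. The cyclic permutation test of \citet{LB} is exact when $n/p\ge1/\alpha-1$. The test of \citet{WWW} is valid when $p<n/2$. The test of \citet{Guan} has level $2\alpha$; see also \citet{LZZ}. Such tests can be combined through a worst-case inequality, but this gives up the adaptation to dependence that motivates resampling.

Here we remove both limits from the theorem of \citet{DTN}, along with the moment conditions and the restriction on $m$. We use the same $t$-statistics and templates, and replace the bootstrap by a corrected permutation of the residuals. The correction does not depend on $m$, and the JER is controlled under exchangeability alone (Theorem \ref{thm:main}). In their asymptotic regime, extended to two moments and $p=o(n)$, the two methods return identical bounds with probability tending to one (Theorem \ref{thm:agree}). We require the model to contain an intercept that is not being tested, which Section \ref{SS:LM} shows is unavoidable.

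The correction is conservative unless $n/p$ is large. We therefore also give an exact procedure, adapted from \citet{LB}, and use interlacing polynomials to bound its loss of efficiency for every design (Theorem \ref{thm:exact}). Finally we prove matching upper and lower bounds on the cost of finite-sample control when $p$ is proportional to $n$ (Theorem \ref{thm:cost}). All proofs are in the Appendix.

\section{Notation and general framework}

\subsection{Linear Model Framework}\label{SS:LM}

Let $\cV$ be a set of $V$ points. At each $v\in\cV$ we observe
\[
Y(v)=X\beta(v)+E(v)\in\RR^n ,
\]
where $X\in\RR^{n\times p}$ has column space $\cX$. We regard $Y$ and $E$ as $n\times V$ matrices. Given non-zero contrasts $c_1,\dots,c_L$, we test $c_l^T\beta(v)=0$ for each $(l,v)$ in $\cH=\{1,\dots,L\}\times\cV$. Let $m=LV$ and let $\cN\subset\cH$ index the true nulls.

Let $a_l$ be the unit vector in the direction of $X(X^TX)^{-1}c_l$ and let $M$ be the orthogonal projection onto $\cX^\perp$. The usual $t$-statistic of a vector $y\in\RR^n$ is
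\[
T_l(y)=\frac{a_l^Ty}{\|My\|/\sqrt{n-p}},
\]
which we set to $0$ if the denominator vanishes. We write $T(Y)$ for the field $(T_l(Y(v)))_{(l,v)\in\cH}$. It agrees with $T(E)$ on $\cN$. We write $\one$ for the vector of ones and $\ee_i$ for the coordinate vectors.

\begin{assumption}\label{ass:1}
a) $X$ is fixed and of rank $p$, with $2\le p<n$ and $n\ge20$. Moreover $\one\in\cX$ and $a_l^T\one=0$ for all $l$.

b) $\Pi E$ has the same distribution as $E$ for every permutation matrix $\Pi$.
\end{assumption}

A random design that is independent of the noise is covered by conditioning. The dependence between points is arbitrary. We put $q=p-1$ and $\kappa=q/n$.

The condition $a_l^T\one=0$ says that the contrasts are unaffected by adding a constant to the response. No finite-sample method can do without an intercept of this kind, by the argument of \citet{BS}. Indeed, i.i.d.\ noise with any mean is arbitrarily close in total variation to i.i.d.\ noise with mean zero, obtained by mixing in a rare large value. A method that is valid for all centred noise is therefore valid for all constant shifts of it.

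\subsection{Bounds on the False Discovery Proportion}

\begin{definition}
A \textbf{template} is a family $(t_k)_{1\le k\le K}$ of increasing bijections of $[0,\infty)$. A data-dependent, possibly randomized, function $\Vb$ from subsets of $\cH$ to the non-negative integers is a \textbf{valid bound} if
\[
\PP\big(|H\cap\cN|\le\Vb(H)\text{ for all }H\subset\cH\big)\ge1-\alpha
\]
for every $\beta$ and every noise distribution satisfying Assumption \ref{ass:1}b.
\end{definition}

Throughout, $\alpha\in(0,1)$ is fixed. The standard template is $t_k(\lambda)=\lambda k/m$. The templates of \citet{DTN} are defined on $[0,1]$ and can always be extended to this form.

Given a field $S$ on $\cH$, let $p_l(v;S)=2-2\Phi_{n-p}(|S_l(v)|)$, where $\Phi_d$ is the Student distribution function with $d$ degrees of freedom. Let $p_{(k:H)}(S)$ be the $k$th smallest of these values over $H$, and put
\[
f_H(S)=\min_{1\le k\le K\wedge|H|}t_k^{-1}\big(p_{(k:H)}(S)\big).
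\]
We use the conventions $\min\emptyset=\infty$ and $t_k(\infty)=\infty$. Following \citet{BNR}, define
\[
R_k(\lambda)=\{(l,v):p_l(v;T(Y))<t_k(\lambda)\},\qquad
\Vb_\lambda(H)=|H|\wedge\min_{k\le K}\big(|H\setminus R_k(\lambda)|+k-1\big).
\]
If $f_\cN(T(Y))\ge\lambda$ then $|R_k(\lambda)\cap\cN|\le k-1$ for all $k$, and hence $|H\cap\cN|\le\Vb_\lambda(H)$ for all $H$. It therefore suffices to choose $\lambda$ so that the \textbf{joint error rate} $\PP(f_\cN(T(Y))<\lambda)$ is at most $\alpha$.

\subsection{Bootstrap calibration}

\citet{DTN} form $E^*$ by drawing $n$ rows with replacement from the residuals $\hat E=MY$. They set $T^*_l(v)=a_l^TE^*(v)/\hat\sigma^*(v)$, where $\hat\sigma^*(v)$ is the empirical standard deviation of $E^*(v)$. Their threshold $\lambda^*(H)$ is the empirical $\alpha$-quantile of $B$ draws of $f_H(T^*)$.

This method cannot be valid uniformly in $m$. By the Cauchy--Schwarz inequality $|T^*_l(v)|\le\sqrt n$. Under the global null with independent Gaussian entries, $\max_{l,v}|T_l(Y(v))|\to\infty$ as $V\to\infty$ with $n$ fixed. For $K=1$ the JER then tends to one.

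\section{Permuting in the Linear Model}

\subsection{Corrected statistics}

Let $\Pi_1,\dots,\Pi_B$ be independent uniform permutation matrices, independent of the data. If the noise were observed, the fields $T(\Pi_bE)$ would give a valid calibration. We only observe the permuted residuals $E^b=\Pi_b\hat E$, which are used by \citet{tB}. From them we construct upper confidence bounds for the unobserved $|T(\Pi_bE)|$.

Define the norms $\|x\|_l^2=\sum_i(a_{l,i}^2+1/n)x_i^2$. Fix $\eps\in(0,1)$. The \textbf{corrected statistic} is
\begin{equation}\label{eq:U}
U_l(x,\Pi)=\frac{|a_l^Tx|+\frac{\eps}{1-\eps}\|x\|_l}{(1-\kappa)\dist(x,\cX+\Pi\cX)/\sqrt{n-p}},
\end{equation}
which we set to $\infty$ if the denominator vanishes. We put $U^b_l(v)=U_l(E^b(v),\Pi_b)$. The denominator comes from a regression on $X$ and $\Pi X$ together, a device of \citet{WWW} and \citet{Guan}.

\subsection{A bound for a single hypothesis}

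Note that $E^b(v)=\Pi_bM\Pi_b^Tz$ with $z=\Pi_bE(v)$. The next result holds $z$ fixed and treats the position of the design as random.

\begin{proposition}\label{prop:single}
Under Assumption \ref{ass:1}a, let $\Pi$ be a uniform permutation matrix. For every $z\in\RR^n$ and every $l$,
\[
\PP\Big(U_l(\Pi M\Pi^Tz,\Pi)<|T_l(z)|\Big)\le\frac{10\kappa}{\eps^2}.
\]
\end{proposition}

\section{Joint error rate control in the linear model}

\subsection{Joint error rate control}

Let $k_\eps=\lfloor(1-\eps)k\rfloor+1$, so that $1\le k_\eps\le k$. Define
\[
f^\eps_H(S)=\min_{1\le k\le K\wedge|H|}t_k^{-1}\big(p_{(k_\eps:H)}(S)\big),\qquad
\delta=\frac{10\kappa}{\eps^3},\qquad
j=\Big\lfloor(B+1)\big(\sqrt\alpha-\sqrt\delta\big)_+^2\Big\rfloor .
\]
Let $\hat\lambda(H)$ be the $j$th smallest of $f_H^\eps(U^1),\dots,f^\eps_H(U^B)$, with $\hat\lambda(H)=0$ if $j=0$. Our main result is the following.

\begin{theorem}\label{thm:main}
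Suppose that Assumption \ref{ass:1} holds. For all $L$, $V$, $B$ and $\eps$, every template, every $\beta$ and every $H$ with $\cN\subset H\subset\cH$,
\[
\PP\big(f_\cN(T(Y))<\hat\lambda(H)\big)\le\alpha .
\]
\end{theorem}

As in \citet{BB}, part of the level pays for the uncertainty in the nuisance parameters. A simultaneous confidence set for all of them would make the correction grow with $m$, and the proof avoids this. The value $f_\cN(T(\Pi_bE))$ is attained at some rank $k$, and so is certified by $k$ particular hypotheses. These are determined by $\Pi_bE$, which is independent of $\Pi_b$. Proposition \ref{prop:single} then shows that the corrected statistics dominate at most of them, and the other hypotheses do not matter.

\subsection{Step-down procedure}

The step-down scheme of \citet{BNR} applies unchanged. Start from $H^{(0)}=\cH$ and put
\[
H^{(i)}=\big\{(l,v):p_l(v;T(Y))\ge t_1(\hat\lambda(H^{(i-1)}))\big\}.
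\]
These sets decrease, and we let $\hat H$ be their limit.

\begin{corollary}\label{cor:posthoc}
Under Assumption \ref{ass:1}a, both $\Vb_{\hat\lambda(\cH)}$ and $\Vb_{\hat\lambda(\hat H)}$ are valid bounds.
\end{corollary}

\subsection{Comparison with the bootstrap}

We now show that the correction is asymptotically negligible.

\begin{assumption}\label{ass:2}
$\cV$, $L$, $\cN$ and the template are fixed. The rows of $E$ are i.i.d.\ copies of a fixed random vector with finite positive variances. As $n\to\infty$ we have $p=o(n)$ and $\max_{l,i}|a_{l,i}|\to0$, and the products $a_l^Ta_{l'}$ converge.
\end{assumption}

Once an intercept is included in the design, the assumptions of \citet{DTN} imply Assumption \ref{ass:2} almost surely.

\begin{theorem}\label{thm:agree}
Suppose that Assumptions \ref{ass:1} and \ref{ass:2} hold. Let $B\to\infty$, $\eps\to0$ and $\kappa/\eps^3\to0$ as $n\to\infty$; for instance take $\eps=\kappa^{1/5}$. For each non-empty $H$, the thresholds $\hat\lambda(H)$ and $\lambda^*(H)$ converge in probability to the same constant. If $H=\cN\neq\emptyset$, the JER of both methods tends to $\alpha$. Moreover, for every sequence of coefficients $\beta$,
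\[
\PP\big(\Vb_{\hat\lambda(\cH)}(H)=\Vb_{\lambda^*(\cH)}(H)\text{ for all }H\subset\cH\big)\to1 .
\]
\end{theorem}

When $m$ grows, we compare instead with the calibration that permutes the true noise. The $k$th largest of $m$ independent null statistics is of order $\sqrt{\log(2m/k)}$ for $k\le m/2$. The correction is negligible on this scale.

\begin{proposition}\label{prop:gauss}
Suppose that Assumption \ref{ass:1}a holds and that the rows of $E$ are i.i.d.\ Gaussian, with positive variances and arbitrary correlations. Let $L$ be fixed, $p+\log m=o(n)$ and $\eps\to0$. If $\Delta_{(k)}$ is the $k$th largest of the numbers $\big|U^1_l(v)-|T_l(\Pi_1E(v))|\big|$, then
\[
\max_{1\le k\le m}\Delta_{(k)}\big/\sqrt{\log(2m/k)}\to0\quad\text{in probability.}
\]
\end{proposition}

\subsection{Exact control}\label{SS:exact}

The threshold $\hat\lambda$ is zero unless $n>10q/\alpha$. By changing the test statistics we can go down to $n\approx q/\alpha$ and make the control exact.

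Choose $B$ with $\nu=n-1-(B+1)q\ge1$. Let the columns of $Q\in\RR^{n\times q}$ be an orthonormal basis of $\cX\cap\one^\perp$, and put $d_l=Q^Ta_l$. Fix permutation matrices $\Pi_0,\dots,\Pi_B$ such that
\[
Z=[\Pi_0Q,\dots,\Pi_BQ]
\]
has full column rank, and put $\Gamma=Z^TZ$.

Draw $I$ uniformly from $\{0,\dots,B\}$, independently of the data, and regress each $\Pi_IY(v)$ on $[\one,Z]$. Let $S^b_l(v)$ be the $t$-statistic for the contrast $d_l$ of the coefficients in block $b$. We use $S^I$ in place of $T(Y)$ and $\Phi_\nu$ in place of $\Phi_{n-p}$. Let $\tilde\lambda(H)$ be the $\lfloor\alpha(B+1)\rfloor$th smallest of the values $f_H(S^b)$, $b\ne I$, or zero if this rank is zero.

Given $I=b$, the fitted contrast in block $b$ estimates $a_l^TX\beta(v)$. For i.i.d.\ noise its variance is that of the least squares estimate multiplied by
\[
\gamma_{b,l}=d_l^T(\Gamma^{-1})_{bb}\,d_l ,
\]
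where $(\Gamma^{-1})_{bb}$ is the $b$th diagonal block.

\begin{theorem}\label{thm:exact}
Suppose that Assumption \ref{ass:1} holds and that $\nu\ge1$.
\begin{enumerate}
\item[a)] If $\cN\subset H$ then $\PP(f_\cN(S^I)<\tilde\lambda(H))\le\lfloor\alpha(B+1)\rfloor/(B+1)$. Equality holds if $H=\cN\ne\emptyset$ and $E$ has a density.
\item[b)] For every design there are permutations such that $Z$ has full column rank and, for all $b$ and all possible contrasts at once,
\[
\sqrt{\gamma_{b,l}}\le\frac{\sqrt{n-1}+\sqrt q}{\sqrt{n-1}-\sqrt{(B+1)q}} .
\]
\item[c)] For every design and given contrasts, there are permutations such that $Z$ has full column rank and the average of $\gamma_{b,l}$ over $b$ and $l$ is at most $(n-p+1)/(\nu+1)$.
\end{enumerate}
\end{theorem}

Part a) adapts the construction of \citet{LB}. In place of their cyclic group it uses a random index, as in \citet{BC} and \citet{RBCT}. The new content is in b) and c). \citet{LB} search for good permutations heuristically, and \citet{WWWZ} point out that randomly permuted copies of a design can be collinear. As an example, the neuroimaging study of \citet{DTN} has $n=386$ and $q=8$. With $\alpha=0.1$ and $B=9$, part c) gives an average variance factor of at most $1.24$.

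\section{The cost of finite-sample control}

We now ask how much power any valid bound must lose. Take a single contrast, with unit vector $a$, and identify $\cH$ with $\cV$. A bound \textbf{detects} $v$ if $\Vb(\{v\})=0$. When $E$ has independent standard Gaussian entries, let
\[
\Pow(r)=\inf\Big\{\PP_\beta\big(\Vb(\{v\})=0\big):\ v\in\cV,\ \beta\text{ such that }|a^TX\beta(v)|\ge\sqrt{2r\log V}\Big\}.
\]
The Bonferroni correction, which relies on the noise being Gaussian, has $\Pow(r)\to1$ as $V\to\infty$ for every $r>1$ and every design.

\begin{theorem}\label{thm:cost}
Let $p/n\to\kappa_0\in[0,1)$ and $\log V/\log n\to\infty$. All designs and contrasts below satisfy Assumption \ref{ass:1}a.
\begin{enumerate}
\item[a)] If $\kappa_0<\alpha$ and $r>1/(1-\kappa_0)$, then for every sequence of designs and contrasts there are valid bounds with $\Pow(r)\to1$.
\item[b)] There are designs and contrasts for which all valid bounds have $\limsup\Pow(r)\le\alpha$ whenever $r<1/(1-\kappa_0)$.
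\item[c)] There are designs and contrasts for which all valid bounds have $\Pow(r)\le\alpha n/q$ for every $r$. In particular, if $\kappa_0>\alpha$, no effect size gives power tending to one.
\end{enumerate}
\end{theorem}

With many hypotheses, finite-sample control thus leaves the detection boundary unchanged for all designs if and only if $p=o(n)$. Part c) also shows that the range of Section \ref{SS:exact} is optimal when $1/\alpha$ is an integer. That procedure applies whenever $q\le\alpha(n-2)$, while for $q>\alpha n$ there is a design on which no valid bound reliably detects even arbitrarily large effects.

\section{Discussion}

We have shown that the post hoc bounds of \citet{DTN} can be made valid in finite samples, for any number of hypotheses and without moment conditions. Nothing is lost in their asymptotic regime. This also addresses their question about JER control by permuting residuals.

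The two procedures have different limitations. The first keeps the usual $p$-values and allows any $B$, but its constants come from Chebyshev's inequality and are small only when $n/p$ is very large. The second is exact at realistic sample sizes, but it limits $B$ to about $n/q$, so its output depends more on the random draw. We have proved that good permutations exist for it, but have not given a fast algorithm to find them. Any candidate of full rank is valid, and its factors $\gamma_{b,l}$ can be computed before looking at the responses. We have not compared the methods numerically.

Theorem \ref{thm:cost} concerns the worst design, and particular designs may cost less. The procedure in its part a) is unstudentized and serves to identify the constant. The boundary case $\kappa_0=\alpha$ is left open.

\appendix

\section{Theory for random permutations}

Let $\Pi$ be a uniform permutation matrix. Let $P=QQ^T$, so that $P\one=0$ and $M=\mathrm{Id}-P-\one\one^T/n$. Let $h$ be the diagonal of $P$; its entries lie in $[0,1]$ and have mean $\kappa$. Write $h^\Pi=\Pi h$, and let $A_\Pi$ be $\Pi P\Pi^T$ with its diagonal set to zero. For $z\perp\one$ we have
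\begin{equation}\label{eq:dec}
\hat z:=\Pi M\Pi^Tz,\qquad \hat z_i=z_i-h_i^\Pi z_i-\xi_i,\qquad \xi:=A_\Pi z .
\end{equation}
We use the classical identity
\begin{equation}\label{eq:var}
\var(x^T\Pi y)=\frac{\|x-\bar x\one\|^2\,\|y-\bar y\one\|^2}{n-1},
\end{equation}
where $\bar x$ and $\bar y$ are the means of the entries. It implies $\EE\|P\Pi^Tz\|^2=q\|z\|^2/(n-1)$ for $z\perp\one$.

\begin{lemma}\label{lem:rank}
Let $F_0,\dots,F_B$ be real numbers and $1\le j\le B$. At most $j$ indices $i$ are such that $F_i$ is strictly below the $j$th smallest of the other values. There are exactly $j$ if the values are distinct.
\end{lemma}
\begin{proof}
The condition on $i$ is $|\{b:F_b\le F_i\}|\le j$. Apply it to the index with the largest $F_i$ among those that satisfy it. For distinct values it selects the $j$ smallest.
\end{proof}

\begin{lemma}\label{lem:off}
If $n\ge20$, $z\perp\one$ and $u\in\RR^n$, then $\EE(u^TA_\Pi z)^2\le3\kappa\|u\|^2\|z\|^2/n$.
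\end{lemma}
\begin{proof}
Take $\|u\|=\|z\|=1$. Under conjugation by permutations, the symmetric matrices with zero diagonal split into three orthogonal, non-isomorphic, absolutely irreducible subspaces, indexed by the partitions $(n)$, $(n-1,1)$ and $(n-2,2)$. They consist of the matrices with constant off-diagonal entries, those with off-diagonal entries $x_i+x_k$ for some $x\perp\one$, and those with zero row sums. Their dimensions are $D_0=1$, $D_1=n-1$ and $D_2=n(n-3)/2$. In the Frobenius norm, the components of a matrix $G$ satisfy
\[
\|G_0\|^2=\frac{(\one^TG\one)^2}{n(n-1)},\qquad\|G_1\|^2\le\frac{2\|G\one\|^2}{n-2},\qquad\|G_2\|^2\le\|G\|^2 .
\]
Let $A$ and $G$ be the off-diagonal parts of $P$ and of $(uz^T+zu^T)/2$. Then $u^TA_\Pi z=\langle\Pi A\Pi^T,G\rangle$. We have $A\one=-h$ and $\|A\|^2=q-\|h\|^2$. We also have $\|G\|\le1$ and $(G\one)_i=z_i(\one^Tu)/2-u_iz_i$, so that $\|G\one\|\le\sqrt n/2+1$ and $|\one^TG\one|\le1$. Schur's orthogonality relations give
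\[
\EE(u^TA_\Pi z)^2=\sum_{i=0}^2\frac{\|A_i\|^2\|G_i\|^2}{D_i}
\le\frac{q^2}{n^2(n-1)^2}+\frac{(\sqrt n+2)^2\|h\|^2}{(n-1)(n-2)^2}+\frac{2(q-\|h\|^2)}{n(n-3)} .
\]
For $n\ge20$ the three terms are at most $0.1q/n^2$, $2.8\|h\|^2/n^2$ and $2.8(q-\|h\|^2)/n^2$. Their sum is at most $3q/n^2$.
\end{proof}

In the next two lemmas $N=n-1$ and $(N)_s=N(N-1)\cdots(N-s+1)$. The first is closely related to the quadrature theorem of \citet{MSS}.

\begin{lemma}\label{lem:gram}
For $0\le b\le B$ let $Q_b$ have $s_b$ orthonormal columns in $\one^\perp$, where $s=\sum_bs_b\le N$. If the $\Pi_b$ are independent and uniform, the Gram determinant of $[\Pi_0Q_0,\dots,\Pi_BQ_B]$ has expectation $(N)_s/\prod_b(N)_{s_b}$.
\end{lemma}
\begin{proof}
Each exterior power of $\one^\perp$ is an absolutely irreducible representation of the symmetric group \citep[Proposition 3.12]{FH}. By Schur's lemma, the wedge product of the columns of $\Pi_bQ_b$ has second moment matrix $\mathrm{Id}/\binom N{s_b}$. If $W$ is the projection onto a $d$-dimensional subspace of $\one^\perp$, it follows that
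\[
\EE\det(Q_b^T\Pi_b^TW\Pi_bQ_b)=\binom d{s_b}\Big/\binom N{s_b}=\frac{(d)_{s_b}}{(N)_{s_b}} .
\]
Appending block $b$ multiplies the Gram determinant by such a determinant, with $W$ projecting onto the orthogonal complement in $\one^\perp$ of the earlier blocks. Unless the Gram determinant is already zero, $d=N-s_0-\dots-s_{b-1}$. Multiplying over $b$ gives the result.
\end{proof}

\begin{lemma}\label{lem:lag}
For $1\le s\le N$, the roots of $\mathcal L_s(x)=\sum_{i=0}^s(-1)^i\binom si(N)_iN^{-i}x^{s-i}$ lie in $[(1-\sqrt{s/N})^2,(1+\sqrt{s/N})^2]$.
\end{lemma}
\begin{proof}
Put $u=N-s$. Then $\mathcal L_s(x/N)$ is a multiple of the Laguerre polynomial $L_s^{(u)}(x)$. Its roots are the eigenvalues of the symmetric tridiagonal matrix with diagonal entries $2i+u+1$, $0\le i<s$, and off-diagonal entries $\sqrt{i(i+u)}$, $1\le i<s$. Let $g_\pm(i)=(\sqrt{i+u}\pm\sqrt i)^2$. The Gershgorin interval of row $i$ lies between $(g_-(i)+g_-(i+1))/2$ and $(g_+(i)+g_+(i+1))/2$. As $g_-$ is non-increasing and $g_+$ is increasing, it lies in $[g_-(s),g_+(s)]$.
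\end{proof}

\section{Proofs for the main text}

\subsection{Proof of Proposition \ref{prop:single}}

Adding a constant to $z$ changes nothing, so take $z\perp\one$. The case $z=0$ is trivial. Write $a=a_l$, $\omega^2=\sum_ia_i^2z_i^2$ and $s^2=\|z\|^2/n$, so that $\|z\|_l^2=\omega^2+s^2$. By \eqref{eq:dec},
\[
D:=(1-\kappa)a^Tz-a^T\hat z=\sum_i(h_i^\Pi-\kappa)a_iz_i+a^T\xi .
\]
We have $\sum_i(h_i-\kappa)^2\le n\kappa(1-\kappa)\le(n-1)\kappa$. By \eqref{eq:var}, the sum has second moment at most $\kappa\omega^2$. Lemma \ref{lem:off} and Minkowski's inequality then give
\[
\EE D^2\le\kappa(\omega+\sqrt3s)^2\le4\kappa\|z\|_l^2 .
\]
Next, $\EE(h_i^\Pi)^2\le\kappa$ and $\EE\xi_i^2\le3\kappa s^2$. Hence
\[
\EE\|z-\hat z\|_l^2=\EE\sum_ia_i^2(h_i^\Pi z_i+\xi_i)^2+\frac{\EE\|P\Pi^Tz\|^2}n
\le\kappa(\omega+\sqrt3s)^2+\frac{qs^2}{n-1}\le6\kappa\|z\|_l^2 .
\]
By Markov's inequality, both $|D|$ and $\|z-\hat z\|_l$ are at most $\eps\|z\|_l$ with probability at least $1-10\kappa/\eps^2$. On this event $\|z\|_l\le\|\hat z\|_l/(1-\eps)$, and so
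\[
(1-\kappa)|a^Tz|\le|a^T\hat z|+\frac\eps{1-\eps}\|\hat z\|_l .
\]
Finally $z-\hat z\in\Pi\cX$, so that $\|Mz\|=\dist(z,\cX)\ge\dist(\hat z,\cX+\Pi\cX)$ always. Together these give $|T_l(z)|\le U_l(\hat z,\Pi)$.\qed

\subsection{Proof of Theorem \ref{thm:main}}

The function $f^\eps_H$, and hence $\hat\lambda(H)$, is non-increasing in $H$. It therefore suffices to take $H=\cN$. We may assume that $\cN\ne\emptyset$ and $j\ge1$.

Let $E'$ be a copy of $E$, and let $O_0,\dots,O_B$ be uniform permutation matrices, all independent. By exchangeability, $(O_0E',O_1O_0^T,\dots,O_BO_0^T)$ has the distribution of $(E,\Pi_1,\dots,\Pi_B)$. We use this representation and condition on $E'$. The variables
\[
F_b=f_\cN(T(O_bE')),\qquad0\le b\le B,
\]
are i.i.d., and $F_0=f_\cN(T(Y))$. For $b\ge1$ put $G_b=f_\cN^\eps(U^b)$. We claim that
\begin{equation}\label{eq:miss}
\PP(G_b>F_b\mid O_1,\dots,O_B)\le\delta .
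\end{equation}

Given $O_1,\dots,O_B$, the matrix $O_bE'$ is fixed, $\Pi_b$ is uniform, and $E^b=\Pi_bM\Pi_b^TO_bE'$. Let $k$ attain the minimum that defines $F_b$. Let $W\subset\cN$ consist of $k$ hypotheses with the largest values of $|T(O_bE')|$. Both $k$ and $W$ are fixed under the conditioning.

By Proposition \ref{prop:single}, the expected number of hypotheses in $W$ at which $U^b<|T(O_bE')|$ is at most $10\kappa k/\eps^2$. With probability at least $1-\delta$ there are thus fewer than $\eps k$ of them. In that case $U^b\ge|T(O_bE')|$ at $k_\eps$ or more hypotheses of $W$. Hence $p_{(k_\eps:\cN)}(U^b)\le p_{(k:\cN)}(T(O_bE'))$, so $G_b\le F_b$. This proves \eqref{eq:miss}.

Put $\alpha'=j/(B+1)$, so that $\sqrt{\alpha'}+\sqrt\delta\le\sqrt\alpha$. Let $x=\lfloor\sqrt{j\delta(B+1)}\rfloor$ and $j'=j+x$. Then $j'/(B+1)\le\alpha'+\sqrt{\alpha'\delta}<1$, so $j'\le B$. Let $\cT$ index the $j'$ smallest of $F_1,\dots,F_B$, breaking ties by index. Lemma \ref{lem:rank} and exchangeability give
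\[
\PP\Big(F_0<\max_{b\in\cT}F_b\Big)\le\frac{j'}{B+1}.
\]

Suppose instead that $\max_{b\in\cT}F_b\le F_0<\hat\lambda(\cN)$. Fewer than $j$ indices have $G_b\le F_0$, so at least $x+1$ indices $b\in\cT$ have $G_b>F_b$. The set $\cT$ is a function of $O_1,\dots,O_B$. By \eqref{eq:miss} and Markov's inequality, this event has probability at most
\[
\frac{j'\delta}{x+1}\le\delta+\frac{j\delta}{x+1}\le\delta+\sqrt{\alpha'\delta}.
\]
The two probabilities sum to at most $(\sqrt{\alpha'}+\sqrt\delta)^2\le\alpha$.\qed

\subsection{Proof of Corollary \ref{cor:posthoc}}

With probability at least $1-\alpha$ we have $f_\cN(T(Y))\ge\hat\lambda(\cN)$. On this event $f_\cN(T(Y))\ge\hat\lambda(H)$ for all $H\supset\cN$. If $\cN\subset H^{(i-1)}$, every null $p$-value is therefore at least $t_1(\hat\lambda(H^{(i-1)}))$, and so $\cN\subset H^{(i)}$. By induction $\cN\subset\hat H$. Both bounds thus hold on this event.\qed

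\subsection{Proof of Theorem \ref{thm:agree}}

We may take the noise to be centred with unit variances. Let $\rho$ be its correlation function. Let $G$ be the centred Gaussian field with covariance $\rho(v,v')\lim a_l^Ta_{l'}$. Define $f_H^\infty$ like $f_H$ but with the normal distribution function. Then $f_H\to f_H^\infty$ uniformly, and $f_H^\infty$ is continuous.

The variable $f^\infty_H(G)$ has no atoms, because it always equals one of finitely many atomless variables. Its support is an interval, because the support of $G$ is connected. It therefore has a unique $\alpha$-quantile $\lambda_\alpha(H)>0$.

\emph{Permutations.} A projection of rank at most $2p$ that is independent of $E$ removes $o_\PP(n)$ from $\|E(v)\|^2$. Hence the denominators of $T(Y)$ and of $U^b$ tend to one in probability. Moreover $\EE\|E^b(v)\|_l^2\le2$ and $\EE(a_l^T\Pi_bPE(v))^2=q/(n-1)$. It follows that
\[
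U_l^b(v)=|a_l^T\Pi_bE(v)|+o_\PP(1).
\]
By \eqref{eq:var}, $a_l^T\Pi_1\Pi_2^Ta_{l'}\to0$ in probability. The Lindeberg theorem, applied given the permutations, shows that $(U^1,U^2)$ converges in distribution to two independent copies of $|G|$. For large $n$ we have $k_\eps=k$ for all $k\le K$.

At each point, the empirical distribution function of the exchangeable variables $f_H^\eps(U^b)$ therefore has variance tending to zero. Its mean tends to the distribution function of $f_H^\infty(G)$. Since $j/B\to\alpha$, we obtain $\hat\lambda(H)\to\lambda_\alpha(H)$ in probability.

\emph{Bootstrap.} We follow \citet{BF}. In the quadratic Wasserstein distance, the empirical law of the rows of $E$ converges to the law of the noise. So does that of $\hat E$, in probability, since $\|E(v)-\hat E(v)\|^2=o_\PP(n)$. Couple each bootstrap row optimally with a fresh noise row. Both are centred, so the two numerators and the two standard deviations differ by $o_\PP(1)$. Thus $T^*$ converges to $G$ in conditional distribution, in probability, and $\lambda^*(H)\to\lambda_\alpha(H)$ in probability.

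\emph{Conclusion.} The field $T(E)$ converges in distribution to $G$, so both error rates tend to $\alpha$ when $H=\cN$. For the last claim, every subsequence has a further subsequence along which all the $a_l^TX\beta(v)$ converge in $[-\infty,\infty]$. Along it, each $p$-value converges in distribution to zero or to an atomless variable. Both $t_k(\hat\lambda(\cH))$ and $t_k(\lambda^*(\cH))$ tend to the same positive constant. With probability tending to one no $p$-value lies between them, and then all the sets $R_k$ coincide.\qed

\subsection{Proof of Proposition \ref{prop:gauss}}

Again take the noise to be centred with unit variances. Given $\Pi_1$, the residual sums of squares in $U^1$ and $T(\Pi_1E)$ are chi-squared with between $n-2p$ and $n-p$ degrees of freedom. By a union bound, both denominators tend to one in probability, uniformly in $v$. Also $\max_l\|P\Pi_1^Ta_l\|\to0$ in probability.

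Let $w_l$ be a unit vector along $P\Pi_1^Ta_l$. Uniformly in $(l,v)$, the difference in the statement is at most $o_\PP(1)\,\chi_{l,v}$, where
\[
\chi_{l,v}=|a_l^T\Pi_1E(v)|+|w_l^TE(v)|+\|E^1(v)\|_l .
\]
Given $\Pi_1$, the quantity $\|E^1(v)\|_l^2/2$ is a convex combination of squares of centred Gaussians with variance at most one. By Jensen's inequality, $\EE\exp(\chi_{l,v}^2/C)\le2$ for an absolute constant $C$. The $k$th largest value $\chi_{(k)}$ therefore satisfies, for all $k$ at once,
\[
\frac km\exp(\chi_{(k)}^2/C)\le\frac1m\sum_{l,v}\exp(\chi_{l,v}^2/C)=O_\PP(1).
\]
Hence $\max_k\chi_{(k)}/\sqrt{\log(2m/k)}=O_\PP(1)$, and the result follows.\qed

\subsection{Proof of Theorem \ref{thm:exact}}

\paragraph{Part a).} By monotonicity take $H=\cN\ne\emptyset$. By exchangeability, $E'=\Pi_IE$ is independent of $I$. Write $X\beta(v)=\mu(v)\one+Q\theta(v)$, so that
\[
\Pi_IY(v)=\mu(v)\one+\Pi_IQ\theta(v)+E'(v).
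\]
The signal changes only the fitted intercept and the fitted coefficients of block $I$, to which it adds $\theta(v)$. For $(l,v)\in\cN$ we have $d_l^T\theta(v)=0$. Hence all the values $f_\cN(S^b)$ are functions of $E'$ alone, and Lemma \ref{lem:rank} gives the inequality.

If $E$ has a density, so does each pair $(S^b_l(v),S^{b'}_{l'}(v'))$ with $b\ne b'$. Ties among the $f_\cN(S^b)$ then have probability zero, which gives equality.

\paragraph{Part b).} We use the following result of \citet[Theorem 3.4 and Lemma 3.5 of the arXiv version]{MSS}. Let $C$ be symmetric, let $\Pi_0,\dots,\Pi_B$ be independent uniform permutation matrices, and fix $i$. The expected characteristic polynomial of $\sum_b\Pi_bC\Pi_b^T$ is real-rooted, and with positive probability the $i$th largest eigenvalue of this sum is at most its $i$th largest root. Applied to $-C$, this gives the same statement with ``at least''.

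Let $\Lambda$ be the diagonal matrix of the roots of $\mathcal L_q$, and take $C=Q\Lambda Q^T$. The $i$th elementary symmetric function of these roots is $\binom qi(N)_iN^{-i}$. Put $g=(B+1)q$ and $\tilde\Lambda=\mathrm{diag}(\Lambda,\dots,\Lambda)$, so that $\sum_b\Pi_bC\Pi_b^T=Z\tilde\Lambda Z^T$. By Lemma \ref{lem:gram}, the sum of the principal minors of order $s$ of $\tilde\Lambda\Gamma$ has expectation
\[
\sum_{s_0+\dots+s_B=s}\frac{(N)_s}{\prod_b(N)_{s_b}}\prod_b\binom q{s_b}\frac{(N)_{s_b}}{N^{s_b}}=\binom gs\frac{(N)_s}{N^s}.
\]
The expected characteristic polynomial of $Z\tilde\Lambda Z^T$ is therefore $x^{n-g}\mathcal L_g(x)$.

By Lemma \ref{lem:lag}, for some permutations the $g$th largest eigenvalue of $Z\tilde\Lambda Z^T$ is at least $(1-\sqrt{g/N})^2>0$. The same lemma gives $Z\tilde\Lambda Z^T\preceq(1+\sqrt{q/N})^2ZZ^T$. The $g$th largest eigenvalue of $ZZ^T$ is $\lambda_{\min}(\Gamma)$, so
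\[
\lambda_{\min}(\Gamma)\ge\Big(\frac{\sqrt N-\sqrt g}{\sqrt N+\sqrt q}\Big)^2 .
\]
Since $\|d_l\|=1$, we have $\gamma_{b,l}\le1/\lambda_{\min}(\Gamma)$, which proves b).

\paragraph{Part c).} This is a volume sampling argument, as in \citet{AB}. Let $D_{b,l}\ge0$ be the Gram determinant obtained when the direction $\Pi_ba_l$ is removed from block $b$. If $\det\Gamma>0$, Cramer's rule gives $\gamma_{b,l}=D_{b,l}/\det\Gamma$. For independent uniform permutations, Lemma \ref{lem:gram} gives $\EE\det\Gamma>0$ and
\[
\frac{\EE D_{b,l}}{\EE\det\Gamma}=\frac{N-q+1}{N-g+1}=\frac{n-p+1}{\nu+1}.
\]
Now draw the permutations with probability proportional to $\det\Gamma$. Each $\gamma_{b,l}$ then has expectation at most this ratio. Some choice therefore has average at most this ratio.\qed

\subsection{Proof of Theorem \ref{thm:cost}a}

We control the familywise error rate of a rejection set $R$ and take $\Vb(H)=|H\setminus R|$. It is enough to do so for large $n$, since we may take $R=\emptyset$ otherwise. The idea is to use only those permutations that put rows of low leverage on the large coordinates of $a$.

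\paragraph{Construction.} Choose $\kappa_1\in(\kappa_0,\alpha)$ with $r(1-\kappa_1)>1$. Then choose $\eta\in(0,1/2)$ such that
\begin{equation}\label{eq:eta}
2\eta+\frac{\delta_1}{1-\eta}<\alpha,\qquad\text{where }\delta_1=\frac{\kappa_1}{1-2\eta}+\eta .
\end{equation}
Put $\tau=\min(n,\log V)^{1/4}$ and $\zeta=(\log\tau)^{-1/3}$. Let $S=\{i:|a_i|>\zeta\}$, so that $|S|\le(\log\tau)^{2/3}$. Define
\[
w_i=a_i^21[i\notin S]+\tau^2/n,\qquad\|x\|_w^2=\sum_iw_ix_i^2 ,
\]
and note that $\max_iw_i\to0$.

Call $\Pi$ \emph{good} if $h_i^\Pi\le\kappa_1$ for all $i\in S$, and let $\pi$ be the probability of this. At least a fraction $1-\kappa/\kappa_1$ of the entries of $h$ are at most $\kappa_1$. Hence $\pi\ge e^{-O(|S|)}=\tau^{-o(1)}$.

For good $\Pi$, let $\bar h$ be the mean of $h_i^\Pi$ over $i\notin S$. For large $n$ we have $\bar h\le q/(n-|S|)\le\kappa_1$. Put
\[
\tilde a_i=\frac{a_i}{1-h_i^\Pi}\quad(i\in S),\qquad\tilde a_i=\frac{a_i}{1-\bar h}\quad(i\notin S).
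\]
Then $\tilde a$ is a linear combination of $a$ and the $\ee_i$, $i\in S$, with coefficients bounded by $C_1=1/(1-\kappa_1)$. Define
\[
\tilde U(x,\Pi)=|\tilde a^Tx|+2C_1\eta^{-3/2}\|x\|_w .
\]
Let $j'=\lceil1/(\eta^3\pi)\rceil$ and $B=\lceil j'/\eta\rceil$, so that $B\pi=O(1)$. Draw $\Pi_1,\dots,\Pi_B$ independently and uniformly. Let $\hat u$ be the maximum of $\tilde U(E^b(v),\Pi_b)$ over all $v$ and all good $\Pi_b$, or zero if none is good. We take $R=\{v:|a^TY(v)|>\hat u\}$.

\paragraph{A single point.} We claim that, uniformly in $z\in\RR^n$,
\begin{equation}\label{eq:good}
\PP\big(\tilde U(\hat z,\Pi)<|a^Tz|\ \big|\ \Pi\text{ good}\big)\le\delta_1+o(1).
\end{equation}
Take $z\perp\one$ with $\|z\|_w=1$, so that $\|z\|^2/n\le\tau^{-2}$. All probabilities in this step are conditional on $\Pi$ being good. By Lemma \ref{lem:off}, $u^T\xi$ has conditional second moment at most $3/(\pi\tau^2)$ for each fixed $u$ with $\|u\|\le1$. Since $|S|$ and $1/\pi$ are $\tau^{o(1)}$, both $\tilde a^T\xi$ and $\sum_iw_iz_i\xi_i$ are $o_\PP(1)$.

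By the Cauchy--Schwarz inequality and \eqref{eq:dec},
\[
\|\hat z\|_w\ge\sum_iw_iz_i\hat z_i=1-\sum_ih_i^\Pi w_iz_i^2-\sum_iw_iz_i\xi_i .
\]
Each $h_i^\Pi$ has conditional mean at most $\kappa_1$. By Markov's inequality, $\|\hat z\|_w\ge\eta$ except with probability $\kappa_1/(1-2\eta)+o(1)$. Next,
\[
a^Tz-\tilde a^T\hat z=\sum_{i\notin S}\frac{h_i^\Pi-\bar h}{1-\bar h}a_iz_i+\tilde a^T\xi .
\]
Given the rows sent to $S$, the others are permuted uniformly. By \eqref{eq:var}, the sum has mean zero and variance at most $C_1^2$. Thus $|a^Tz-\tilde a^T\hat z|\le2C_1\eta^{-1/2}$ except with probability $\eta+o(1)$. These two bounds prove \eqref{eq:good}.

\paragraph{Validity.} Assume $\cN\neq\emptyset$, use the representation from the proof of Theorem \ref{thm:main}, and condition on $E'$. Let $F_b=\max_{v\in\cN}|a^TO_bE'(v)|$, attained at $v_b$. Let $\cT$ index the $j'$ largest of $F_1,\dots,F_B$. By Lemma \ref{lem:rank}, $F_0>\min_{b\in\cT}F_b$ has probability at most $j'/(B+1)\le\eta$.

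Say that $b$ \emph{fails} if $\Pi_b$ is good and $\tilde U(E^b(v_b),\Pi_b)<F_b$. If $F_0\le\min_{b\in\cT}F_b$ and a null is rejected, then every $b\in\cT$ with $\Pi_b$ good must fail.

Let $S_b$ be the set of coordinates that $O_b$ sends to $S$. The sets $S_1,\dots,S_B$ are disjoint except with probability at most $B^2|S|^2/n=o(1)$. Condition on $O_1,\dots,O_B$ such that they are disjoint. The permutation $\Pi_b$ is good exactly when the entries of $O_0^Th$ indexed by $S_b$ are at most $\kappa_1$. These events have probability $\pi$. They are pairwise non-positively correlated, as they arise from sampling without replacement.

By Chebyshev's inequality, at least $(1-\eta)j'\pi$ indices in $\cT$ are good, except with probability $1/(\eta^2j'\pi)\le\eta$. By \eqref{eq:good}, the expected number of failures in $\cT$ is at most $j'\pi(\delta_1+o(1))$. Markov's inequality now gives
\[
\PP(R\cap\cN\ne\emptyset)\le2\eta+\frac{\delta_1}{1-\eta}+o(1),
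\]
uniformly in $\beta$ and the noise distribution. By \eqref{eq:eta} this is below $\alpha$ for large $n$.

\paragraph{Power.} Let the noise be standard Gaussian and condition on $\Pi$ being good. Given $\Pi$, the variable $\tilde a^T\Pi ME(v)$ is centred Gaussian with variance at most
\[
\sum_i\tilde a_i^2(1-h_i^\Pi)-\tilde a^TA_\Pi\tilde a
\le C_1+C_1^2\Big|\sum_{i\notin S}(h_i^\Pi-\bar h)a_i^2\Big|+|\tilde a^TA_\Pi\tilde a| .
\]
By \eqref{eq:var}, the sum on the right has second moment at most $\zeta^2$. The last term is a combination, with bounded coefficients, of $(|S|+1)^2$ terms of the form $a^TA_\Pi a$, $\ee_i^TA_\Pi a$ or $\ee_i^TA_\Pi\ee_k$. Each has unconditional second moment at most $3/n$, by Lemma \ref{lem:off} in the first two cases and by $\sum_{i,k}P_{ik}^2=q$ in the third. The variance is thus at most $C_1+o_\PP(1)$.

The map $x\mapsto\|\Pi Mx\|_w$ has Lipschitz constant at most $\max_i\sqrt{w_i}=o(1)$. Its Gaussian mean is at most $\sqrt{1+\tau^2}=o(\sqrt{\log V})$. Gaussian concentration and a union bound over $v$ give
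\[
\max_v\tilde U(\Pi ME(v),\Pi)\le(1+o_\PP(1))\sqrt{2C_1\log V}.
\]
Since $B\pi=O(1)$, the same bound holds for $\hat u$, which does not depend on $\beta$. As $r>C_1$ and $a^TE(v)$ is standard Gaussian, $\Pow(r)\to1$.\qed

\subsection{Proof of Theorem \ref{thm:cost}b and c}

\paragraph{Part b).} Take as nuisance columns $\one$ and the first $p-2$ non-constant real Fourier vectors on rows $2,\dots,n$, ordered in sine and cosine pairs and set to zero in row $1$. Test the coefficient of one further column $\ee_1$. Then $a=(\ee_1-\one/n)/\sqrt{1-1/n}$. Let $M_0$ project out the nuisance columns. Each Fourier pair contributes leverage $2/(n-1)$ to rows $2,\dots,n$, so
\[
\|M_0\ee_i\|^2\le1-\frac{p-3}{n-1}\qquad(i\ge2).
\]
Choose $r'\in(r,1/(1-\kappa_0))$ and put $\theta=\sqrt{2r'\log V}$. There is an $s<1$ such that $\theta^2\|M_0\ee_i\|^2\le2s\log V$ for all $i\ge2$ and large $n$.

Let $G$ have independent standard Gaussian entries and let $v_1,\dots,v_n$ be independent and uniform on $\cV$. Under $\PP_0$, form $Y$ by adding $\theta$ to entry $(i,v_i)$ of $G$ for every $i$. Under $\PP_1$, do so only for $i=1$. In both cases add an independent $N(0,t^2(\mathrm{Id}-M_0))$ vector to each column, which amounts to drawing the nuisance coefficients at random.

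Then $\PP_0$ is a mixture of global nulls with i.i.d.\ noise rows. A valid bound detects some point with $\PP_0$-probability at most $\alpha$. For large $n$, $\PP_1$ is a mixture of alternatives that appear in the definition of $\Pow(r)$. Letting $t\to\infty$, we obtain that $\Pow(r)-\alpha$ is at most the total variation distance between the two laws of $M_0Y$.

Add the spikes $i=2,\dots,n$ one at a time. Convolution contracts total variation, so each step costs at most the distance between $M_0G$ and its version with that spike alone. The likelihood ratio of the latter is the sparse mixture \citep[cf.][]{Ingster}
\[
\bar\ell=\frac1V\sum_v\ell_v,\qquad\ell_v=\exp(\mu g_v-\mu^2/2),
\]
with independent standard Gaussians $g_v$ and $\mu^2\le2s\log V$. Fix $s'\in(s,1)$ and truncate $\ell_v$ at $V^{s'}$. The truncated variable has variance at most $V^{s'}$. The removed part has mean $\PP(\mu g_v+\mu^2/2>s'\log V)$. Hence
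\[
\EE|\bar\ell-1|\le V^{-(1-s')/2}+2V^{-(s'-s)^2/(4s)} .
\]
This is $o(1/n)$ because $\log V/\log n\to\infty$. The total distance therefore tends to zero.

\paragraph{Part c).} Take $X=[\one,\ee_1,\dots,\ee_q]$ and test the sum of the last $q$ coefficients. Then $a\perp\one$ and $a_i>0$ for $i\le q$. Let $\beta=0$. Let the noise be standard Gaussian, with $\theta\ee_J$ added at one point $v$, where $J$ is uniform on $\{1,\dots,n\}$. Noise of this type is used in \citet[Example 1]{Guan}. It is exchangeable, so $v$ is detected with probability at most $\alpha$.

Given $J=i\le q$, the data follow the Gaussian model with $a^TX\beta(v)=\theta a_i$. For large enough $\theta$ it follows that $(q/n)\Pow(r)\le\alpha$.\qed

\end{document}
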